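\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\zz{{\bf Z}}
\def\rr{{\bf R}}

\begin{document}

\title{Pairs of finite sets that tile the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We say that two finite sets $A,B\subset\zz$ {\em tile the integers} if there are
$X,Y\subset\zz$, possibly empty, such that the translates $A+x$, $x\in X$, and
$B+y$, $y\in Y$, form a partition of $\zz$. The pair $(X,Y)$ is called a
{\em tiling}. It has {\em period} $p>0$ if $X+p=X$ and $Y+p=Y$.

For a single set the problem of recognizing tiles has been solved. Take
$\min A=0$, put $A(x)=\sum_{a\in A}x^a$, and let $S_A$ consist of the prime powers
$s$ for which the cyclotomic polynomial $\Phi_s$ divides $A(x)$. Then $A$ tiles
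$\zz$ if and only if the following hold:

\medskip
{\it (T1) $|A|$ is the product of the numbers $\Phi_s(1)$, $s\in S_A$;}

\smallskip
{\it (T2) $\Phi_s$ divides $A(x)$ whenever $s$ is a nonempty product of pairwise
coprime elements of $S_A$.}
\medskip

\noindent This is due to Newman \cite{New} when $|A|$ is a prime power, and to
Coven and Meyerowitz \cite{CM} when $|A|$ has two prime factors. Three-prime cases
were obtained by Granville, {\L}aba and Wang \cite{GLW} and by {\L}aba and Londner
\cite{LL}, and the general case recently by Prajapati \cite{Pr}. The two conditions
can be tested in time polynomial in the diameter $D$ of $A$ \cite{KM}, and even in
the number of digits needed to write down $A$ \cite{Res}. When they hold, there is
a tiling of period at most $2D$; see \cite{CM}, \cite{Res}.

Tilings by two sets need not be periodic \cite{LW}. However, Newman's pigeonhole
argument shows that two sets of diameter at most $D$ which tile $\zz$ also do so
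with period at most $2^D$, and this gives a slow decision procedure. One would like
to replace it by an arithmetic criterion such as (T1), (T2). We prove that this is
impossible, and that the pigeonhole argument is essentially optimal. This remains
so when one of the two tiles is the fixed set
\[
A=\{0,1,15,16\}.
\]
The letter $A$ denotes this set from now on.

\begin{theorem}\label{hard}
Consider the problem of deciding, for a given finite $B\subset\zz$, whether $A$ and
$B$ tile the integers.
\begin{itemize}
\item[(a)] If $B$ is given as a string of zeros and ones, the problem is
PSPACE-complete.
\item[(b)] If the elements of $B$ are given in binary, it is EXPSPACE-complete.
This is true even under the restriction $|B|\leq n_0$, for a certain absolute
constant $n_0$.
\end{itemize}
\end{theorem}

By the space hierarchy theorem, (b) rules out every characterization that can be
checked in time, or even space, polynomial in the number of digits of $B$. No
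unproved hypothesis is needed for this conclusion. (See \cite{Pap} for the facts
from complexity theory that we use.)

\begin{theorem}\label{period}
There are absolute constants $c>0$ and $n_0$ with the following property. For all
large $D$ there is a set $B\subset\{0,\dots,D\}$ with $|B|\leq n_0$ such that $A$
and $B$ tile the integers, all their tilings are periodic, and none has a period
smaller than $2^{cD}$.
\end{theorem}

If $B$ is allowed to contain irrational numbers, there is no decision procedure
at all.

\begin{theorem}\label{plane}
No algorithm decides, for a given finite $B\subset\zz^2$, whether $A\times\{0\}$
and $B$ tile $\zz^2$. Equivalently, no algorithm decides, for a given finite
$B\subset\zz+\sqrt2\,\zz$, whether $\rr$ can be partitioned into translates of $A$
and $B$.
\end{theorem}

Tiling by two sets was shown to be undecidable in high dimensions by Greenfeld and
Tao \cite{GT}, and very recently in the plane in \cite{Two}. What Theorem
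\ref{plane} adds is that one tile may be fixed, and may consist of four collinear
points. Those results do not apply to $\zz$, where the problem is decidable.

A set of one or two points tiles $\zz$ by itself, so the fixed tile in these
theorems must have at least three points. We have not been able to decide whether
three are enough. Nor does our method apply to the pair formed by a set and its
reflection.

All three theorems come from one construction. By a {\em system} we mean a list of
unknown sequences $z_1,\dots,z_s:\zz\to\{0,1,2\}$, $s\geq3$, together with $m$
conditions of the form
\begin{equation}\label{cond}
z_i(n+t)-z_j(n)\neq\delta\quad\hbox{for all }n\in\zz,
\end{equation}
where $i\neq j$, $t\in\zz$ and $\delta\in\{0,\pm1,\pm2\}$. We always include the
conditions, with $t=0$, which forbid all values other than $1$ for $z_2-z_1$ and
$z_3-z_2$. Thus every solution $z=(z_1,\dots,z_s)$ satisfies
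\begin{equation}\label{norm}
z_1\equiv0,\quad z_2\equiv1,\quad z_3\equiv2.
\end{equation}
Let $T$ be the largest $|t|$ occurring in the system.

\begin{theorem}\label{sim}
Given a system, one can construct a finite set $B\subset\zz$ and positive integers
$N,f_1,\dots,f_s$ with the following property. A set $Y$ occurs in a tiling $(X,Y)$
by $A$ and $B$ if and only if $Y=\tau\pm Y_z$ for some $\tau\in\zz$ and some
solution $z$, where
\[
Y_z=\{30(f_i+Nn)+2z_i(n):\ 1\leq i\leq s,\ n\in\zz\}.
\]
The set $X$ is then determined by $Y$, and the periods of the tiling are the
periods of $z$ multiplied by $30N$. Moreover, $N$ and $|B|$ are bounded by a
polynomial in $s+m$, the diameter of $B$ is $O(N(T+1))$, and the construction takes
time polynomial in $s+m+\log(T+1)$.
\end{theorem}

The proof rests on the factorization $A=\{0,1\}+\{0,15\}$. We give $B$ the factor
$\{0,15\}$ too. After this factor is removed, we are left with a periodic set which
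has a run of odd length in each period. Dominoes cannot fill such a run, so copies
of $B$ must occur frequently. We then attach intervals of even length to $B$.
Dominoes can always fill the space around these intervals, and so their only effect
is to exclude chosen distances between copies of $B$.

Several ingredients are borrowed. Forcing a union of smaller tiles to be a periodic
set is a step in \cite{Two}. Encoding constraints by protrusions on a tile goes
back at least to Golomb \cite{Gol}. The simulations of Turing machines in Section
\ref{results} are of a standard kind; in particular, the PSPACE-completeness of
periodic satisfiability is due to Orlin \cite{Or}. We include these arguments in
the form needed here.

\section{Proof of Theorem \ref{sim}}\label{construction}

Put $R=4s^2$ and
\[
f_i=i+Ri^2+R^2i^3,\qquad F=\{f_1,\dots,f_s\}.
\]
Then $F$ is a complete set of residues modulo $s$. Let
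\[
L=f_s,\qquad v=16L+8,\qquad M=10v^2+m,
\]
and let $N$ be the least multiple of $sv$ exceeding $v(v+2M)$. We write
\[
\Delta=F-F+N\zz\subset[-L,L]+N\zz .
\]
All intervals below are intervals of integers.

\begin{lemma}\label{clique}
The differences $f_i-f_j$, $i\neq j$, are nonzero and distinct modulo $N$. If
$G\subset\zz/N\zz$ has at least $s$ elements and $G-G\subset\Delta$, then $G$ is a
translate of $F$ or of $-F$ modulo $N$.
\end{lemma}

\begin{proof}
Since $R>3s^2$, the number $f_i+f_j+f_k$ determines the first three power sums of
$i,j,k$, and hence the multiset $\{i,j,k\}$. As $N>6L$, its residue modulo $N$ does
so too. This implies the first assertion.

For the second, we may assume that $0\in G$. Each other element of $G$ is $f_i-f_j$
for a unique pair $(i,j)$ with $i\neq j$. Suppose that two such pairs $(i,j)$ and
$(k,l)$ have $i\neq k$ and $j\neq l$. There are $a,b$ with
\[
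(f_i-f_j)-(f_k-f_l)\equiv f_a-f_b\pmod N,
\]
so that $\{i,l,b\}=\{j,k,a\}$ as multisets. This is impossible, because neither
$i$ nor $l$ belongs to $\{j,k\}$.

Any two of the pairs therefore agree in some coordinate. It follows that they all
have the same first coordinate $i$, or all have the same second coordinate $j$.
Hence $G\subset f_i-F$ or $G\subset F-f_j$, and equality holds since $|G|\geq s$.
\end{proof}

\noindent{\bf Construction of $B$.} A {\em long key} at position $\kappa$ is the
interval $30\kappa+[0,5]$. A {\em short key} at position $\kappa$ is one of the
intervals $30\kappa+2a+\{0,1\}$, $a\in\{0,1,2\}$.

We begin with long keys at the positions in
\[
U=\{i(v+1):\ 0\leq i<v\}\quad\hbox{and}\quad V=\{jv:\ v<j<N/v\}.
\]
These positions are at least $v$ apart modulo $N$. Also
\begin{equation}\label{ruler}
[v^2+v,\ N-v^2-v]\subset V-U,
\end{equation}
since for $d$ in this interval there is a $u\in U$ with $v\,|\,d+u$, and then
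$d+u\in V$.

The remaining keys are added in pairs, at positions $\kappa$ and $\kappa+d$. The
two keys of a pair are called {\em partners}.
\begin{itemize}
\item For each $d\notin\Delta$ with $0<d<N$ which lies outside the interval in
(\ref{ruler}), we add a pair of long keys.
\item For each condition (\ref{cond}) we put $d=f_i-f_j+Nt$, choose
$a,a'\in\{0,1,2\}$ with $a'-a=\delta$, and add the short keys
\[
30\kappa+2a+\{0,1\},\qquad 30(\kappa+d)+2a'+\{0,1\}.
\]
They are translates of each other by $30d+2\delta$. We call this number a
{\em forbidden distance}.
\end{itemize}
Each time we choose $\kappa\in[0,N-1]$ so that both new positions are at distance
greater than $L$, modulo $N$, from all earlier positions. To see that this is
possible, note that there are at most $M$ pairs, and so at most $2N/v+v+2M$ keys.
(These bounds leave room for more keys in Section \ref{twodim}.) Each key excludes
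at most $2(2L+1)=v/4$ values of $\kappa$. The number of excluded values is thus at
most $N/2+v(v+2M)/4<N$.

Distinct keys have distinct positions, and the following hold:
\begin{itemize}
\item[(K1)] if $0<d<N$ and $d\notin\Delta$, then there are two long keys whose
positions differ by $d$;
\item[(K2)] if the positions of two distinct keys differ by an element of $\Delta$,
then these keys are short and are partners.
\end{itemize}

Let $C=\{0,s,2s,\dots,N-s\}$. The points of $30C+10$ will be called {\em pins}. Let
$Q$ be the union of all pins and keys, and define
\[
B=Q\cup(Q+15).
\]
This union is disjoint, because the residues of $Q$ modulo $30$ are $0,\dots,5$ and
$10$. The bounds stated in the theorem follow directly from the construction.

We shall need one more observation. For any sequences
$z_1,\dots,z_s:\zz\to\{0,1,2\}$,
\begin{equation}\label{equiv}
z\hbox{ is a solution}\iff Y_z-Y_z\hbox{ contains no forbidden distance.}
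\end{equation}
Indeed, consider the equation
\[
30\big(f_{i'}-f_{j'}+N(n'-n)\big)+2\big(z_{i'}(n')-z_{j'}(n)\big)
=30(f_i-f_j+Nt)+2\delta.
\]
The last terms on the two sides differ by at most $8$, so they must be equal. By
Lemma \ref{clique}, the equation therefore holds exactly when $(i',j')=(i,j)$,
$n'=n+t$ and $z_i(n+t)-z_j(n)=\delta$.

\medskip\noindent{\bf Solutions give tilings.} Let $z$ be a solution. Up to
translation, it is enough to consider $Y=Y_z$ and $Y=4-Y_z$. In either case $Y$ has
one element $30k+r$ for each $k\in\pm F+N\zz$, with $r\in\{0,2,4\}$. Call
$30k+[0,14]$ the $k$-th {\em room}.

Since $\pm F$ is a complete set of residues modulo $s$, each integer has a unique
representation in $C+(\pm F+N\zz)$. Hence each room contains exactly one pin of
$Q+Y$, at place $10$, $12$ or $14$. Each key of $Q+Y$ is a union of some of the
pairs of places $\{0,1\},\{2,3\},\dots,\{8,9\}$ in one room.

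Suppose that keys of $Q+y$ and $Q+y'$ meet, where $y\neq y'$. They lie in the same
room, so their positions in $Q$ differ by a nonzero element of $\Delta$. By (K2)
they come from short partners. Two short keys of $Q+Y$ which meet must coincide,
and so $y-y'$ or $y'-y$ is a forbidden distance. This contradicts (\ref{equiv}).

Thus the sets $Q+y$ are disjoint. The unoccupied places to the left of the pin in
each room form pairs $\{2a,2a+1\}$, and those to its right form an interval of even
length. Fill them with dominoes $x+\{0,1\}$, and let $X$ be the set of all $x$
used. We have partitioned $[0,14]+30\zz$. Adding $\{0,15\}$ to every piece gives a
tiling of $\zz$ by $A$ and $B$.

\medskip\noindent{\bf Tilings give solutions.} Let $(X,Y)$ be any tiling by $A$ and
$B$. The function $e=1_{\{0,1\}}*1_X+1_Q*1_Y$ takes nonnegative integer values, and
\[
e(n)+e(n-15)=1\quad\hbox{for all }n.
\]
Hence $e$ is the indicator of a set $E$ whose complement is $E+15$. In particular,
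$E$ is a union of $15$ residue classes modulo $30$. It is partitioned into dominoes
and translates of keys and pins.

A {\em run} is a maximal interval contained in $E$. Runs have at most $15$ points,
and their lengths over one period add up to $15$. So there is a run $J$ of odd
length. Dominoes and keys are intervals of even length, and therefore
\begin{equation}\label{odd}
\hbox{each of the runs }J+30k,\ k\in\zz,\hbox{ contains a pin.}
\end{equation}
In particular $Y$ is not empty.

\smallskip
{\bf Step 1.} No two elements of $E$ differ by $15$ modulo $30$. The set $Q-Q$
contains all the residues $-10,\dots,10$. It follows that any two elements of $Y$
differ by at most $4$ modulo $30$. Translating the tiling, we may assume that the
residues of $Y$ lie in $[0,4]$ and include $0$.

Write each $y\in Y$ as $30k+r$ with $0\leq r\leq4$, and let $K$ be the set of all
$k$ that occur. Any two of the intervals $r+[0,5]$, $0\leq r\leq4$, intersect.
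Hence no room contains two long keys. Consequently distinct $y$ have distinct $k$,
and by (K1)
\begin{equation}\label{diff}
k,k'\in K,\quad 0<k-k'<N\quad\Longrightarrow\quad k-k'\in\Delta.
\end{equation}

\smallskip
{\bf Step 2.} All pins now lie in $[10,14]+30\zz$. The run $J$ meets only one of
these intervals, and after replacing $J$ by a translate we may take this to be
$[10,14]$. By (\ref{odd}) every room contains a pin, which means that $K+C=\zz$.
Hence every interval of $N$ consecutive integers contains an element of $K$ from
each residue class modulo $s$.

By (\ref{diff}) and Lemma \ref{clique}, every such interval contains exactly $s$
elements of $K$, and they form a translate of $\pm F$ modulo $N$. Comparing two
consecutive intervals, we see that $k\in K$ if and only if $k+N\in K$. After a
further translation by a multiple of $30$, we have
\[
K=\pm F+N\zz.
\]

\smallskip
{\bf Step 3.} It follows that the $k$-th room contains exactly one pin, and by
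(\ref{odd}) this pin lies in $J+30k$. The part of that run to the left of the pin
is a disjoint union of intervals of even length. Hence all pins have the same
parity, and so do all elements of $Y$. Thus $r\in\{0,2,4\}$ for every $y\in Y$.

We conclude that $Y=Y_z$ or $Y=4-Y_z$ for some sequences $z_i:\zz\to\{0,1,2\}$. The
translates of the short keys are disjoint, so $Y-Y$ contains no forbidden distance.
By (\ref{equiv}), $z$ is a solution.

\smallskip
{\bf Step 4.} By (\ref{norm}), all three residues $0,2,4$ occur in $Y$. The long
keys then show that $E$ contains $[0,9]+30\zz$, and the pins show that $J$ contains
$10$ and $14$. Therefore
\begin{equation}\label{E}
E=[0,14]+30\zz.
\end{equation}
A subset of a room has at most one partition into dominoes, so $Y$ determines $X$.

Finally, let $Y+p=Y$. The residues of $Y$ show that $30\,|\,p$. Then $F$ is
invariant modulo $N$ under translation by $p/30$, and the first assertion of Lemma
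\ref{clique} gives $30N\,|\,p$. For such $p$, we have $Y+p=Y$ exactly when
$p/(30N)$ is a period of $z$. This completes the proof of Theorem \ref{sim}. \qed

\section{The tiling results}\label{results}

A {\em rule} is a Boolean circuit whose inputs are finitely many of the values
$u_i(n+t)$ of unknown sequences $u_i:\zz\to\{0,1\}$. The integers $t$ are its
{\em shifts}. A solution of the rule is a choice of the sequences for which the
output is $1$ for every $n$.

\begin{lemma}\label{rule}
Every rule can be converted in polynomial time into a system whose solutions are in
a shift-preserving bijection with those of the rule. The numbers $s$ and $m$ are
linear in the size of the circuit, and $T$ is at most the largest absolute value of
a shift.
\end{lemma}

\begin{proof}
We may assume that all gates are NAND gates. Introduce a new sequence for the value
of each gate. The relation $g=\neg(a\wedge b)$ is the conjunction of the clauses
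$a\vee g$, $b\vee g$ and $\neg a\vee\neg b\vee\neg g$. One more clause says that
the output is $1$. Repeating literals, we write every clause as
$\ell_0\vee\ell_1\vee\ell_2$.

For each Boolean sequence $u$ take two ternary sequences, and require them to
differ everywhere from each other and from $z_2\equiv1$. They represent $2u$ and
$2-2u$. For each literal $\ell$ we thus have a shifted sequence $b$ which equals
$2$ where $\ell$ is true and $0$ where it is false, and we also have $b'=2-b$.

For each clause take one more ternary sequence $w$. The implication ``if $w(n)=k$,
then $\ell$ holds at $n$'' is a condition of the form (\ref{cond}): it is
$w-b\neq k$ for $k=1,2$, and $w-b'\neq-2$ for $k=0$. We require that $w(n)=k$ imply
$\ell_k$ and the negations of all $\ell_j$ with $j<k$. These conditions can be met
if and only if the clause holds for every $n$, and then they determine $w$.
\end{proof}

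The next lemma is the pigeonhole argument of \cite{New}, applied to two tiles.

\begin{lemma}\label{upper}
If two sets of diameter at most $D$ tile $\zz$, then they have a tiling of period
at most $2^D$. Whether they tile can be decided in space $O(D^2)$.
\end{lemma}

\begin{proof}
Translate both sets to have least element $0$. Form a directed graph on the subsets
$S$ of $[0,D-1]$ as follows. If $0\in S$, draw an edge to $(S\setminus\{0\})-1$.
Otherwise, for each tile $P$ disjoint from $S$, draw an edge labelled $P$ to
$((S\cup P)\setminus\{0\})-1$.

Tilings correspond to two-sided infinite walks: the vertex at time $n$ records
which points of $n+[0,D-1]$ are covered by tiles beginning before $n$. Such a walk
exists if and only if the graph has a cycle, and a shortest cycle has length at
most $2^D$. A cycle can be found nondeterministically in space $O(D)$, so the last
assertion follows from Savitch's theorem.
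\end{proof}

\begin{lemma}\label{counter}
For $W$ a power of $2$, consider the following rule for five sequences
$h,\mu,e,u,\zeta$:
\begin{gather}
h(n)\equiv h(n-1)+\mu(n),\qquad h(n+W)\equiv h(n)+1\pmod 2,\label{c1}\\
(e(n),\zeta(n))=
\begin{cases}
\big(1,\ e(n-1)u(n-1)\big)&\hbox{if }\mu(n)=1,\\
\big(e(n-1)u(n-1),\ \zeta(n-1)\big)&\hbox{if }\mu(n)=0,
\end{cases}\label{c2}\\
u(n+W)\equiv u(n)+e(n)\pmod 2,\qquad \zeta(n)u(n)=0.\label{c3}
\end{gather}
This rule has a solution, and every solution has least period $W2^W$. In every
solution, $\mu$ marks the first points of consecutive blocks of length $W$, and
$\zeta$ is the indicator of every $2^W$-th block.
\end{lemma}

\begin{proof}
By (\ref{c1}), $\mu$ has period $W$ and takes the value $1$ an odd number $k$ of
times in each period. Cut $\zz$ into blocks $I_j$ beginning at these points, and
let $w_j=|I_j|$. Then $I_{j+k}=I_j+W$.

Read $u$ on $I_j$ as the binary expansion of a residue $a_j$ modulo $2^{w_j}$,
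lowest digit first. By (\ref{c2}), $e$ is the sequence of carries when $1$ is added
to $a_j$. Also $\zeta$ is constant on $I_{j+1}$, and equals $1$ there exactly when
$a_j=-1$. Thus (\ref{c3}) says that
\[
a_{j+k}=a_j+1,\qquad\hbox{and}\qquad a_j=-1\ \Longrightarrow\ a_{j+1}=0.
\]
Fix $j$ and choose $q$ with $a_{j+kq}=-1$. The same equation holds with $q$
replaced by $q+2^{w_j}$, so $a_{j+1+kq}=0$ for both values of $q$. Hence
$2^{w_{j+1}}$ divides $2^{w_j}$.

The sequence $w_j$ is thus nonincreasing and periodic, hence constant. It follows
that $k$ divides $W$, and since $k$ is odd, $k=1$. The blocks therefore have length
$W$ and run in order through the residues modulo $2^W$. Conversely, this pattern
gives a solution, and its least period is $W2^W$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{period}.} The circuit in Lemma \ref{counter}
depends on $W$ only through its shifts. Lemma \ref{rule} and Theorem \ref{sim}
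therefore produce a set $B$ of bounded cardinality and of diameter at most $C_1W$,
with $C_1$ absolute. Together with $A$ it tiles $\zz$, and every tiling has least
period $30NW2^W$. Take for $W$ the largest power of $2$ not exceeding $D/C_1$, and
translate $B$ into $[0,D]$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{hard}.} The upper bounds follow from
Lemma \ref{upper}.

(a) Consider a deterministic machine which always halts and uses polynomial space.
For a given input, encode its configurations by strings of $r$ bits, with $r$
polynomial in the length of the input. The successor map, taken to fix halting
configurations, is computed by a circuit of polynomial size. We write a rule for
two sequences $a(n),b(n)$ of $r$-bit strings, which requires the following:
\begin{itemize}
\item $b(n+1)\equiv b(n)+1\pmod{2^r}$;
\item $a(n+1)$ is the initial configuration if $b(n+1)=0$, and the successor of
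$a(n)$ otherwise;
\item $a(n)$ is accepting if $b(n)=2^r-1$.
\end{itemize}
The machine halts within $2^r-1$ steps, so the rule has a solution if and only if
the input is accepted. The rule has polynomial size, and its shifts are $0$ and
$1$. Lemma \ref{rule} and Theorem \ref{sim} convert it in polynomial time into a
set $B$ of polynomial diameter, which proves (a).

(b) By padding, there is an EXPSPACE-complete set $\Lambda$ of positive integers,
written in binary, such that $x\in\Lambda$ can be decided in space $O(x)$.
Enlarging the tape alphabet, we obtain a fixed deterministic one-tape machine
which, started on a string of $x$ ones, decides whether $x\in\Lambda$ without
leaving the first $x+1$ cells. It halts in fewer than $2^{C_2x}$ steps, for some
integer constant $C_2\geq2$. Let $W$ be the least power of $2$ exceeding $C_2x$.

We add two sequences $g,\sigma$ to the rule of Lemma \ref{counter}. Require
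$g(n)=1$ if $\mu(n)=1$; $g(n)=0$ if $\mu(n)=0$ and $\mu(n-x)=1$; and $g(n)=g(n-1)$
otherwise. Then $g$ marks the first $x$ points of each block.

The sequence $\sigma$ takes values in a fixed finite alphabet, coded by a bounded
number of bits. Its value records a tape symbol, together with the state of the
machine if the head is on that cell. We require the following:
\begin{itemize}
\item where $\zeta(n)=1$, the value $\sigma(n)$ is the entry of the initial
configuration, which is determined by $\mu(n)$ and $g(n)$;
\item where $\zeta(n)=0$, it is obtained from $\sigma(n-W-1)$, $\sigma(n-W)$ and
$\sigma(n-W+1)$ by one step of the machine, with neighbours outside the block read
as blank and halting configurations left unchanged;
\item the rejecting state does not occur.
\end{itemize}
Beginning at any block on which $\zeta=1$, successive blocks display the first
$2^W$ configurations of the machine. Hence the rule has a solution if and only if
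$x\in\Lambda$.

The circuit depends on $x$ only through its shifts, which have $O(\log(2x))$
digits. Lemma \ref{rule} and Theorem \ref{sim} now give, in time polynomial in the
length of $x$, a set $B$ of bounded cardinality such that $A$ and $B$ tile $\zz$ if
and only if $x\in\Lambda$. \qed

\section{Proof of Theorem \ref{plane}}\label{twodim}

Define rules and systems on $\zz^2$ by letting $n$ and $t$ range over $\zz^2$.
Lemma \ref{rule} is unchanged. Tiling the plane by a given set of Wang tiles is
expressed by a rule, so by Berger's theorem \cite{Ber} it is undecidable whether a
system on $\zz^2$ has a solution.

Given such a system, we repeat the construction of Section \ref{construction}, but
now each key has a row as well as a position. All pins and keys are placed in row
$0$, with the following changes.
\begin{itemize}
\item For a condition with $t=(t_1,t_2)$, we take $d=f_i-f_j+Nt_1$ and put the
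second short key in row $t_2$.
\item Before any pairs are placed, we add long keys in row $1$ at the positions
$V+v/2$.
\item For each residue $d$ modulo $N$ which lies neither in $\Delta$ nor in
$V+v/2-U$, we add a pair of long keys, the second in row $1$. By (\ref{ruler})
there are fewer than $2(v^2+v)$ such residues.
\item We add one pair of long keys with $d=L+1$, the second in row $-1$.
\end{itemize}
There are still at most $M$ pairs and at most $2N/v+v+2M$ keys. The positions can
therefore be chosen as before, and (K2) holds regardless of rows. Let
$B=Q\cup(Q+(15,0))$ and
\[
Y_z=\{(30(f_i+Nn_1)+2z_i(n),\ n_2):\ 1\leq i\leq s,\ n\in\zz^2\}.
\]
The forbidden distances become the vectors $(30d+2\delta,t_2)$. With this change
(\ref{equiv}) remains true, and so does the proof that a solution gives a tiling.

Conversely, let $(X,Y)$ be a tiling, and define $E$ as before. The pins in a row of
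$E$ come from the same row of $Y$, and keys coming from other rows are intervals of
even length. Steps 1--4 therefore apply to each row separately, using only the
conditions with $t=0$. In particular, for each row $\gamma$ there is a residue
$\rho_\gamma$ modulo $30$ such that the residues of $Y$ in that row are exactly
$\rho_\gamma+\{0,2,4\}$, and by (\ref{E}) those of $E$ are $\rho_\gamma+[0,14]$.

The long keys in rows $1$ and $-1$ give
\[
\rho_\gamma+[0,9]\subset\rho_{\gamma\pm1}+[0,14]\pmod{30}.
\]
So both $\rho_\gamma-\rho_{\gamma+1}$ and its negative lie in $[0,5]$ modulo $30$.
Hence all $\rho_\gamma$ are equal, and we may take them to be $0$.

Let $K_\gamma$ be the set $K$ of Step 1 for row $\gamma$. It is a translate of
$\pm F+N\zz$. No room contains two long keys, so the keys in row $1$ imply
$K_{\gamma+1}-K_\gamma\subset\Delta$. Lemma \ref{clique}, applied to
$K_\gamma\cup K_{\gamma+1}$ modulo $N$, now shows that $K_{\gamma+1}=K_\gamma$.
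Thus $Y$ is a translate of $\pm Y_z$ for some $z$, and $z$ is a solution by
(\ref{equiv}). This proves the first assertion.

For the second, identify $(a,b)\in\zz^2$ with $a+b\sqrt2$. Each translate of $A$ or
$B$ lies in a single coset of $\zz+\sqrt2\,\zz$. Hence $\rr$ can be partitioned
into such translates if and only if this subgroup can. \qed

\end{document}
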